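\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[vcentermath]{youngtab}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\cT}{\mfc_{\lambda}(T)}
\newcommand{\cS}{\mfc_{\mu}(S)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Products of Young symmetrizers and the sum of transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

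\begin{abstract}
We give a short proof of Raicu's theorem on the product of the Young symmetrizers of a tableau and a subtableau. The product is an eigenvector of a sum of transpositions, and the eigenvalue equation is triangular. Solving it gives all the coefficients, together with their signs, as sums over paths. We also recover Raicu's closed formula for tableaux that differ by one box, and show that the coefficients can be taken to be integers if their signs are not prescribed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The goal of this paper is to give a simple proof of the main theorem of \cite{raicu}. That theorem extends the identity $\cT^2=\alpha_\lambda\cdot\cT$ for a Young symmetrizer to the case when the second factor comes from a subtableau of $T$. Raicu applies it to ideals in the generic tensor algebra, which govern the equations of secant and tangential varieties.

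We begin with the notation needed for the statement, leaving the details to Section~\ref{sec:prelim}. Let $T$ be a Young tableau of shape $\lambda\vdash n$ with entries $1,\dots,n$, not necessarily standard. For a partition $\mu\subset\lambda$, the part of $T$ lying in the diagram of $\mu$ is the \defi{subtableau} $S$ of shape $\mu$; we also write $S$ for its set of entries. The Young symmetrizers $\cT$ and $\cS$ belong to the group algebra $\K[\Sy_n]$ over a field $\K$ of characteristic zero, and $\alpha_\mu$ denotes the product of the hook lengths of $\mu$. Let $\col(x)$ be the index of the column of $T$ that contains $x$. The set $L=L(T;S)\subset\Sy_n$ consists of the identity $\id$ and of the permutations $\sigma$ that move at least one entry of $S$ and satisfy
\[
\sigma(s)=s\quad\text{or}\quad\col(\sigma(s))<\col(s)\qquad\text{for each }s\in S.
\]

\begin{theorem}[{\cite[Theorem~1.1]{raicu}}]\label{thm:main}
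For every Young tableau $T$ of shape $\lambda\vdash n$ and every subtableau $S$ of shape $\mu\vdash k$, $1\le k\le n$, there are rational numbers $m_\sigma$ such that
\begin{equation}\label{eq:main}
\cT\cdot\cS=\cT\cdot\sum_{\sigma\in L}m_\sigma\,\sigma,
\end{equation}
with $m_{\id}=\alpha_\mu$ and $\sgn(\sigma)\,m_\sigma\ge0$ for all $\sigma\in L$.
\end{theorem}

Our proof consists of writing down the coefficients and checking that they work. For a set $X$ of entries of $T$, let $\gamma(X)$ be the sequence whose $j$-th term counts the elements of $X$ in column $j$. Thus $\gamma(S)$ is the conjugate partition $\mu'$. Define
\begin{equation}\label{eq:kappa}
\kappa(\gamma)=\sum_{j\ge1}\left((j-1)\gamma_j-\binom{\gamma_j}{2}\right),\qquad
d(\sigma)=\kappa(\mu')-\kappa\bigl(\gamma(\sigma(S))\bigr).
\end{equation}
We will see that $d(\sigma)>0$ for $\id\ne\sigma\in L$. Draw an \defi{arrow} $\sigma\to\tau$ whenever
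\begin{equation}\label{eq:arrow}
\tau=(x,y)\cdot\sigma\quad\text{with}\quad x\in\sigma(S),\quad y\notin\sigma(S),\quad\col(y)<\col(x).
\end{equation}
Then Theorem~\ref{thm:main} holds with
\begin{equation}\label{eq:paths}
m_\sigma=\alpha_\mu\sum_{\id=\sigma_0\to\sigma_1\to\cdots\to\sigma_t=\sigma}\frac{(-1)^t}{d(\sigma_1)\cdots d(\sigma_t)},
\end{equation}
the sum being over all paths from $\id$ to $\sigma$, of any length $t\geq0$.

\begin{example}
Let
\[
T=\young(123,45),\qquad S=\young(123),
\]
so that $\alpha_\mu=6$. The arrows from $\id$ lead to $(2,4)$, $(3,5)$ and $(3,4)$, where $d$ equals $2$, $2$ and $3$. There are four paths of length two, all ending at permutations with $d=3$, and there are no longer paths. We get
\[
\cT\cS=\cT\bigl(6-3(2,4)-3(3,5)-2(3,4)+2(2,4)(3,5)+(2,3)(2,4)+(4,5)(3,5)\bigr).
\]
\end{example}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. It first establishes Theorem~\ref{thm:onebox} below, through a sequence of ten lemmas \cite[Section~4]{raicu}, and then proceeds by induction on $n-k$. Our argument treats all pairs $\mu\subset\lambda$ at once. It rests on a single computation with the simplest Garnir relation (Lemma~\ref{lem:omega}) and on Young's description of the irreducible representations of the symmetric group. The one-box formula, which is a version of Olver's formula for the Pieri maps \cite{olver}, then becomes a quick consequence.

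\begin{theorem}[{\cite[Theorem~1.2]{raicu}}]\label{thm:onebox}
Suppose that $T$ has exactly one entry $a$ outside $S$, in row $u$ and column $v$. Group the columns strictly to the right of column $v$ into maximal blocks $B_1,\dots,B_p$ of columns of equal height, listed from left to right. Let $h_i$ be the height of $B_i$ and $q_i$ the index of its last column, and put $r_i=u-h_i+q_i-v$ and $x_i=\sum_{b\in B_i}(a,b)$. Then
\[
\cT\cdot\cS=\alpha_\mu\cdot\cT\cdot\left(1-\frac{x_1}{r_1}\right)\cdots\left(1-\frac{x_p}{r_p}\right).
\]
\end{theorem}

In the introduction to \cite{raicu}, Raicu suggests that some version of (\ref{eq:main}) should have integer coefficients. We obtain one from Theorem~\ref{thm:main} by straightening.

\begin{theorem}\label{thm:integral}
There are integers $m_\sigma$, $\sigma\in L$, with $m_{\id}=\alpha_\mu$, for which (\ref{eq:main}) holds.
\end{theorem}

\noindent These integers may differ from the numbers (\ref{eq:paths}), and we make no claim about their signs.

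The ideas that we use have several precedents. The number $\kappa(\nu')$ is the sum of the contents of the partition $\nu$, and its role as an eigenvalue of the sum of all transpositions goes back to Frobenius. The triangular action of sums of transpositions on Specht modules, derived from the Garnir relations, underlies Murphy's construction of the seminormal basis \cite{murphy}; see also \cite{ellers-murray}. Lemma~\ref{lem:omega} is a computation of this type, in which we keep track of the off-diagonal terms. Raicu's proof also uses a sum of transpositions commuting with $\cS$, namely $\sum_{b\in S}(a,b)$. Our recursion (\ref{eq:recursion}) is modeled on the equation of Arnaudon--Buffenoir--Ragoucy--Roche, which determines the fusion operator of a Lie algebra from the Casimir element \cite{abrr}, \cite[Section~8]{etingof-schiffmann}. Finally, Ryom-Hansen \cite{ryom-hansen} and Fang--Lim--Tan \cite{flt} study the related problem of expanding seminormal vectors in the standard basis, and obtain counterparts of Theorem~\ref{thm:onebox}.

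The paper is organized as follows. Section~\ref{sec:prelim} recalls the textbook facts that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:onebox} and~\ref{sec:integral}, which play no role in that proof, deduce Theorems~\ref{thm:onebox} and~\ref{thm:integral}.

\section{Preliminaries}\label{sec:prelim}

Our theorems are identities in $\mathbb{Q}[\Sy_n]$, so we may take $\K=\mathbb{C}$. Permutations are composed from right to left. For a set $Y$ we write $\Sy_Y$ for its symmetric group, and put $\mfb(Y)=\sum_{\rho\in\Sy_Y}\sgn(\rho)\rho$. If $U$ is a tableau of shape $\nu$, then $C_j(U)$ is the set of entries in its $j$-th column, $\mathcal{R}_U$ and $\mathcal{C}_U$ are its row and column groups, and
\[
\mfa_\nu(U)=\sum_{\pi\in\mathcal{R}_U}\pi,\qquad
\mfb_\nu(U)=\prod_j\mfb(C_j(U)),\qquad
\mfc_\nu(U)=\mfa_\nu(U)\cdot\mfb_\nu(U).
\]
The \defi{Young symmetrizer} $\mfc_\nu(U)$ satisfies $\mfc_\nu(U)\rho=\sgn(\rho)\mfc_\nu(U)$ for $\rho\in\mathcal{C}_U$. For two sequences with the same sum, $\gamma\trianglerighteq\delta$ means that $\gamma_1+\cdots+\gamma_j\ge\delta_1+\cdots+\delta_j$ for all $j$.

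We use four classical facts. The first two are quoted from \cite[Sections~4.1--4.2]{fulton-harris}, where (a) is phrased in the dual form, for left ideals.
\begin{itemize}
\item[(a)] Choose for each $\nu\vdash k$ a tableau $U_\nu$ of shape $\nu$ with set of entries $S$. Every finite dimensional right $\K[\Sy_S]$-module is a direct sum of copies of the right ideals $\mfc_\nu(U_\nu)\K[\Sy_S]$.
\item[(b)] $\mfa_\mu(S)\,\K[\Sy_S]\,\mfb_\mu(S)=\K\cdot\cS$, and $\cS^2=\alpha_\mu\cS$.
\item[(c)] If $\mfa_\nu(U_\nu)\,\pi\,\mfb_\mu(S)\ne0$ for some $\pi\in\Sy_S$, then $\nu'\trianglerighteq\mu'$.
\item[(d)] (The Garnir relation.) If $i\neq j$, $\lambda'_i\ge\lambda'_j$ and $x\in C_j(T)$, then
\begin{equation}\label{eq:garnir}
\cT\cdot\sum_{y\in C_i(T)}(x,y)=\cT.
\end{equation}
\end{itemize}
Both (c) and (d) come from the observation that $\mfa_\nu(U)\mfb(Y)=0$ if two elements of $Y$ share a row of $U$: their transposition fixes the first factor and negates the second. In (c), each set $\pi(C_j(S))$ must therefore meet each row of $U_\nu$ at most once, so $\mu'_1+\cdots+\mu'_j\le\sum_i\min(\nu_i,j)=\nu'_1+\cdots+\nu'_j$. For (d), let $Y=C_i(T)\cup\{x\}$. If $\rho\in\mathcal{C}_T$ then two elements of $\rho(Y)$ share a row of $T$, so $\mfa_\lambda(T)\rho\,\mfb(Y)=\mfa_\lambda(T)\mfb(\rho(Y))\rho=0$. Hence $\cT\mfb(Y)=0$, which gives (\ref{eq:garnir}) because $\mfb(Y)=\mfb(C_i(T))\bigl(1-\sum_{y\in C_i(T)}(x,y)\bigr)$.

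\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $\Omega_X$ for the sum of all transpositions in $\Sy_X$. It is central in $\K[\Sy_X]$.

\begin{lemma}\label{lem:omega}
For every set $X$ of entries of $T$,
\[
\cT\cdot\Omega_X=\cT\cdot\Biggl(\kappa(\gamma(X))-\sum_{\substack{x\in X,\ y\notin X\\ \col(y)<\col(x)}}(x,y)\Biggr).
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(X)$. Each of the $\sum_j\binom{\gamma_j}{2}$ transpositions of two elements of $X$ in the same column multiplies $\cT$ by $-1$. The other terms of $\Omega_X$ are the $(x,y)$ with $x,y\in X$ and $\col(y)<\col(x)$. If we drop the requirement $y\in X$, then by (\ref{eq:garnir}) the sum of these transpositions multiplies $\cT$ by $\sum_{x\in X}(\col(x)-1)=\sum_j(j-1)\gamma_j$. It remains to subtract the terms with $y\notin X$.
\end{proof}

Fix tableaux $U_\nu$ as in (a), with $U_\mu=S$. Applying the lemma to $U_\nu$ in place of $T$, with $X$ the set of all its entries, gives
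\begin{equation}\label{eq:scalar}
\Omega_S\cdot\mfc_\nu(U_\nu)=\mfc_\nu(U_\nu)\cdot\Omega_S=\kappa(\nu')\cdot\mfc_\nu(U_\nu).
\end{equation}

\begin{lemma}\label{lem:monotone}
If $\gamma$ is a sequence of non-negative integers with $\gamma\trianglerighteq\mu'$ and $\gamma\ne\mu'$, then $\kappa(\gamma)<\kappa(\mu')$.
\end{lemma}

\begin{proof}
Put $e_j=\gamma_j-\mu'_j$, so that $\sum_je_j=0$. Expanding (\ref{eq:kappa}) and summing by parts,
\begin{align*}
\kappa(\mu')-\kappa(\gamma)&=\frac12\sum_je_j^2+\sum_j(\mu'_j-j)\,e_j\\
&=\frac12\sum_je_j^2+\sum_j(\mu'_j-\mu'_{j+1}+1)(e_1+\cdots+e_j)>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $w$ be an element of a finite dimensional right $\K[\Sy_S]$-module. If $w\,\Omega_S=\kappa(\mu')w$ and $w\rho=\sgn(\rho)w$ for all $\rho\in\mathcal{C}_S$, then $w\cdot\cS=\alpha_\mu w$.
\end{lemma}

\begin{proof}
By (a) we may assume that $0\ne w\in\mfc_\nu(U_\nu)\K[\Sy_S]$ for some $\nu$. The first hypothesis and (\ref{eq:scalar}) give $\kappa(\nu')=\kappa(\mu')$. The second gives $w=w\,\mfb_\mu(S)/|\mathcal{C}_S|\in\mfa_\nu(U_\nu)\K[\Sy_S]\mfb_\mu(S)$, so $\nu'\trianglerighteq\mu'$ by (c). Lemma~\ref{lem:monotone} now forces $\nu=\mu$, and the conclusion follows from (b).
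\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A permutation $\id\ne\sigma\in L$ moves some entry of $S$ to the left and none to the right, so $d(\sigma)>0$ by Lemma~\ref{lem:monotone}. An arrow (\ref{eq:arrow}) moves the image of one entry of $S$ strictly to the left, and leaves the images of the others in place. Hence there are no oriented cycles, and every arrow starting in $L$ ends in $L\setminus\{\id\}$. The rational numbers (\ref{eq:paths}) are therefore well defined, and $m_{\id}=\alpha_\mu$. A path of length $t$ from $\id$ ends at a permutation of sign $(-1)^t$, so $\sgn(\sigma)m_\sigma\ge0$. We have to show that
\[
w=\cT\cdot\sum_{\sigma\in L}m_\sigma\,\sigma
\]
is equal to $\cT\cS$, and we do this by computing $w\cdot\cS$ in two ways. Both use the identity
\begin{equation}\label{eq:triangular}
\cT\,\sigma\cdot\bigl(\kappa(\mu')-\Omega_S\bigr)=d(\sigma)\,\cT\,\sigma+\sum_{\tau:\ \sigma\to\tau}\cT\,\tau,
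\end{equation}
which is Lemma~\ref{lem:omega} for $X=\sigma(S)$, since $\sigma\,\Omega_S=\Omega_{\sigma(S)}\,\sigma$.

First, multiply (\ref{eq:triangular}) on the right by $\cS$. The left side vanishes by (\ref{eq:scalar}), so for $\id\ne\sigma\in L$
\[
\cT\,\sigma\,\cS=-\frac{1}{d(\sigma)}\sum_{\tau:\ \sigma\to\tau}\cT\,\tau\,\cS.
\]
By induction on the length of the longest path starting at $\sigma$, all these elements are zero. Thus
\begin{equation}\label{eq:first}
w\cdot\cS=\alpha_\mu\cdot\cT\cdot\cS.
\end{equation}

Second, sorting the paths in (\ref{eq:paths}) by their last arrow gives
\begin{equation}\label{eq:recursion}
d(\tau)\,m_\tau+\sum_{\sigma\in L:\ \sigma\to\tau}m_\sigma=0\qquad\text{for all }\tau\in L
\end{equation}
(both terms vanish when $\tau=\id$). Together with (\ref{eq:triangular}), this yields $w\,\Omega_S=\kappa(\mu')w$. A permutation $\rho\in\mathcal{C}_S\subset\mathcal{C}_T$ preserves the set $S$ and the function $\col$, so conjugation by $\rho$ preserves $L$, $d$ and the arrows. It follows that $\rho$ commutes with $\sum m_\sigma\sigma$, whence $w\rho=\sgn(\rho)w$. Lemma~\ref{lem:eigen} now gives $w\cdot\cS=\alpha_\mu w$, and comparison with (\ref{eq:first}) shows that $w=\cT\cS$.
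\end{proof}

\begin{remark}
The product (\ref{eq:main}) is non-zero, as is also stated in \cite{raicu}. Indeed, $\id$ can occur in $\cT\sigma$ only if $\sigma\in\mathcal{C}_T\mathcal{R}_T$. Since the rows of $S$ are initial segments of those of $T$, such a $\sigma$ has $\sum_{s\in S}\col(\sigma(s))\ge\sum_{s\in S}\col(s)$, so it is not in $L\setminus\{\id\}$. The coefficient of $\id$ in $\cT\cS$ is therefore $\alpha_\mu$.
\end{remark}

\section{Proof of Theorem~\ref{thm:onebox}}\label{sec:onebox}

Here the only choice for $y$ in (\ref{eq:arrow}) is $\sigma(a)$. The paths starting at $\id$ thus correspond to the sequences of entries $b_1,\dots,b_t$ with $v<\col(b_1)<\cdots<\col(b_t)$, through
\[
\sigma_t=(b_t,b_{t-1})\cdots(b_2,b_1)(b_1,a)=(a,b_1)(a,b_2)\cdots(a,b_t).
\]
The set $\sigma_t(S)$ is the complement of $\{b_t\}$, and lowering the $j$-th term of $\lambda'$ by one lowers $\kappa$ by $j-\lambda'_j$. So if $b_t$ is in column $j$, then $d(\sigma_t)$ equals $d_j=(j-\lambda'_j)-(v-u)$. With $z_j=\sum_{b\in C_j(T)}(a,b)$, formulas (\ref{eq:main}) and (\ref{eq:paths}) read
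\begin{equation}\label{eq:columns}
\cT\cdot\cS=\alpha_\mu\cdot\cT\cdot\left(1-\frac{z_{v+1}}{d_{v+1}}\right)\cdots\left(1-\frac{z_{\lambda_1}}{d_{\lambda_1}}\right).
\end{equation}

It remains to merge the factors coming from a block $B_i$, by a manipulation that also appears in \cite[Section~4]{raicu}. Let $P$ be the product of the factors coming from the earlier blocks; it commutes with all permutations of $B_i$. Let $j$ be a column of $B_i$ other than the first, and let $z$ be the sum of the $(a,b)$ with $b\in B_i$ and $\col(b)<j$. For such $b$ and for $y\in C_j(T)$ we have $(a,b)(a,y)=(b,y)(a,b)$, so (\ref{eq:garnir}) gives $\cT P\,z\,z_j=\cT P\,z$. Since $d_j=d_{j-1}+1$, it follows that
\[
\cT\,P\left(1-\frac{z}{d_{j-1}}\right)\left(1-\frac{z_j}{d_j}\right)=\cT\,P\left(1-\frac{z+z_j}{d_j}\right).
\]
Applying this from left to right replaces the factors of (\ref{eq:columns}) coming from $B_i$ by $1-x_i/d_{q_i}$, and $d_{q_i}=r_i$.\qed

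\section{Proof of Theorem~\ref{thm:integral}}\label{sec:integral}

For a tableau $U=\sigma^{-1}T$ put $e_U=\cT\sigma$. The anti-automorphism $\pi\mapsto\pi^{-1}$ of $\K[\Sy_n]$ takes $e_U$ to $\sigma^{-1}\mfb_\lambda(T)\mfa_\lambda(T)$, which is the polytabloid of $U$ in the permutation module $\K[\Sy_n]\mfa_\lambda(T)$. We can thus apply the standard basis theorem \cite[Sections~7--8]{james}. It says that the $e_U$ with $U$ standard are linearly independent, and that finitely many steps of the following two kinds express any $e_U$ as an integer combination of them.
\begin{enumerate}
\item Sort the columns of $U$ in increasing order. This changes $e_U$ at most by a sign.
\item If the columns are sorted and $U(i,j)>U(i,j+1)$, replace $e_U$ by a signed sum of elements $e_{U'}$. Each $U'$ arises from $U$ by exchanging disjoint pairs of entries $x=U(i',j)$ and $y=U(i'',j+1)$, where $i''\le i\le i'$. In particular $x>y$ in each pair.
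\end{enumerate}

Relabel the entries so that $S$ is filled with $1,\dots,k$, column by column from left to right. Write $\col_U(s)$ for the column of $s$ in $U$, and call $U$ \defi{admissible} if
\[
\col_U(s)\le\col(s)\ \text{ for all }s\in S,\qquad\text{and}\qquad\sum_{s\in S}\col_U(s)<\sum_{s\in S}\col(s).
\]
Up to the order of the entries within columns, the admissible tableaux are exactly the $\sigma^{-1}T$ with $\id\ne\sigma\in L$.

Step (1) clearly preserves admissibility, and so does each exchange in step (2). Indeed, if $x\notin S$ then no entry of $S$ moves to the right. If $x\in S$, then $y<x$ implies that $y\in S$ and $\col(x)\ge\col(y)\ge j+1$, so $x$ is allowed in column $j+1$, and the sum of the $\col_U(s)$ is unchanged.

By Theorem~\ref{thm:main}, the element $f=\cT\cS-\alpha_\mu\cT$ is a rational combination of the $e_U$ with $U$ admissible. Its expansion in the standard basis therefore involves only admissible tableaux. The coefficients of this expansion are integers, because $f\in\cT\cdot\mathbb{Z}[\Sy_n]$. Hence $f$ is an integer combination of the elements $\cT\sigma$ with $\id\ne\sigma\in L$.\qed

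\end{document}
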